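\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spn}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Inductive Constructions for Periodic Rigidity\\ on Every Variable Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a recursive characterisation of generic minimal rigidity for periodic frameworks in the plane with a fully variable lattice, solving a problem posed by Nixon and Ross. The operations are vertex addition, edge splitting, $X$-replacement and the relocation of a loop, and each of them always preserves rigidity. The base graphs have at most five vertices, and this bound is best possible. The same construction is shown to work when the lattice is subject to arbitrary constraints. Along the way we obtain a Laman-type theorem for a lattice with a single, not necessarily generic, constraint.
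\end{abstract}

\section{Introduction}

A bar-joint framework is rigid if every motion of its joints that keeps the bar lengths fixed comes from an isometry. For generic finite frameworks in the plane, minimal rigidity can be described either by a count or by a construction.

\begin{thm}[Henneberg \cite{Henneberg}, Pollaczek-Geiringer \cite{PG}, Laman \cite{Laman}]
For a graph $G=(V,E)$ with at least two vertices the following are equivalent:
\begin{enumerate}[(1)]
\item $G$ is generically minimally rigid in the plane,
\item $|E|=2|V|-3$, and every non-empty $F\subseteq E$ has $|F|\le 2|V(F)|-3$,
\item $G$ can be built from one edge by vertex additions and edge splits.
\end{enumerate}
\end{thm}

A periodic framework in the plane can be viewed as a finite gain graph drawn on a torus. The shape of the torus has three parameters, and one may allow it to vary with $s=0,1,2$ or $3$ degrees of freedom. Nixon and Ross \cite{NR} proved an analogue of (3) for a torus with one degree of freedom, and asked for one on the fully variable torus, where $s=3$. There a minimally rigid graph has $2|V|+1$ edges and need not have a vertex of degree less than four. As they observed, the natural operations of degree four are $X$-replacement and $V$-replacement, and the second of these can destroy rigidity.

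We solve this problem, and treat all other variable tori at the same time.

\begin{thm}\label{thm:main}
Let $\T$ be any variable torus, with $s\in\{0,1,2,3\}$ degrees of freedom. A gain graph is generically minimally rigid on $\T$ if and only if it can be derived from a base graph by vertex additions (H1), edge splits (H2), $X$-replacements (H3) and loop moves (H0).

If $s\le1$, the base graphs are the minimally rigid graphs with one vertex, and H1 and H2 suffice. If $s\ge 2$, the base graphs are the minimally rigid graphs with at most five vertices. For $s=3$ the number five cannot be lowered.
\end{thm}

Variable tori are defined in Section \ref{sec:background} and the operations in Section \ref{sec:ops}. The only condition attached to an operation is that the new edges be distinct, so no count has to be checked as the construction proceeds. The two edges removed by H3 always have disjoint lifts in the periodic graph, so $V$-replacement is never used there. The base graphs are recognised by Corollaries \ref{cor:MT} and \ref{cor:one}. The second of these is a new characterisation of rigidity for $s=2$. It covers, for example, a lattice that must stay rectangular or rhombic.

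\subsection{Results in Context}

We work in the model of Borcea and Streinu \cite{BS}. Inductive constructions were given by Ross \cite{Ross} for the fixed torus, by Nixon and Ross \cite{NR} for one degree of freedom, and by Theran \cite{Theran} for the fixed torus and the variable cylinder. These use vertices of degree at most three. The case $s\le 1$ of Theorem \ref{thm:main} is essentially their work, and is included because it needs only a few lines. Our contribution is the case $s\ge2$, for which we know of no earlier inductive characterisation; see also the survey \cite{survey}.

Malestein and Theran \cite{MT} characterised rigidity on the fully variable torus by a count. In \cite{MT2} they extended this to generic frameworks whose fundamental domain has fixed area or fixed angle. Their count is an instance of a theorem on vector configurations that goes back to Lov\'asz \cite{Lovasz} and Lov\'asz and Yemini \cite{LY}; see also Bernstein \cite{Bernstein} and Antolini, Dewar and Tanigawa \cite{ADT}. We adopt the language of vector configurations throughout. In contrast with \cite{MT2}, Corollary \ref{cor:one} assumes no genericity of the lattice or the constraint, and a new kind of obstruction appears.

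$X$-replacement for finite frameworks is due to Tay and Whiteley \cite{TW}. Jord\'an, Kaszanitzky and Tanigawa \cite{JKT} used operations of degree four on gain graphs with at most $2|V|$ edges, and their construction was recently applied to surfaces of higher genus \cite{hyperbolic}. We follow their general plan of classifying the vertices at which no reduction is possible. Our count is different: it depends on the rank of the gains, and disconnected subgraphs can violate it.

\subsection{Outline of Paper}

Section \ref{sec:background} sets up notation and Section \ref{sec:counts} gives the counting conditions. In Section \ref{sec:ops} we show that the operations preserve rigidity. Section \ref{sec:tight} describes the three ways in which a vertex of degree four can fail to be reducible. In Section \ref{sec:reduce} we show that some vertex is always reducible, which proves Theorem \ref{thm:main}. Section \ref{sec:further} lists some open questions.

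\section{Background}\label{sec:background}

\subsection{Gain Graphs as Vector Configurations}

A \emph{gain graph} is a finite multigraph $G=(V,E)$ whose edges $e=\{u,v;m_e\}=\{v,u;-m_e\}$ carry gains $m_e\in\ZZ^2$. Loops have non-zero gain. We write $n=|V|$ and $\Lambda=\RR^2\supset\ZZ^2$. In Section \ref{sec:two} we will need an auxiliary loop whose gain is an arbitrary non-zero element of $\Lambda$. Nothing before that section uses integrality, so gains in $\Lambda$ are allowed there.

We identify the vertex $(v,\gamma)$ of the derived periodic graph with $v+\gamma\in\RR^V\oplus\Lambda$, and call it a \emph{point over} $v$. Differences of points lie in the space $U$ of vectors whose vertex coefficients sum to zero. It has dimension $n+1$ and contains $\Lambda$. The edge $e=\{u,v;m_e\}$ has the vector
\[x_e=v+m_e-u\in U,\]
defined up to sign. For distinct points $a,b$, the \emph{edge $ab$} is the edge between the underlying vertices with vector $\pm(b-a)$. It is a loop if $a$ and $b$ lie over the same vertex.

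The vector of a loop does not depend on the vertex that carries it. For this reason the \emph{degree} $\deg v$ and the \emph{edges at} $v$ refer to non-loop edges only, and in forming $G-v$ we first move any loops from $v$ to another vertex. The \emph{neighbours} of a point are the points joined to it by lifts of non-loop edges. We let $U^v\subset U$ be the hyperplane of vectors with zero coefficient at $v$. This is the space associated with $G-v$.

\subsection{Variable Tori and the Rigidity Matrix}

Up to translation, a periodic framework on $G$ is a linear map $p:U\to\RR^2$ whose restriction $L=p|_\Lambda$, the lattice matrix, is invertible. Let $S^2W$ denote the symmetric tensors in $W\otimes W$. We write $xy=\frac12(x\otimes y+y\otimes x)$ and $x^2=x\otimes x$. For $q\in S^2U$ put
\[pq=(p\otimes\mathrm{id})q\in\RR^2\otimes U.\]
We pair $\RR^2\otimes U$ with $\Hom(U,\RR^2)$ by $(y\otimes x,h)=y\cdot h(x)$. Since $q$ is symmetric, $(pq,h)=(hq,p)$.

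The shape of the torus is the Gram matrix $L^TL$. To first order, any constraints on it say that $\operatorname{tr}(QL^TL)$ is stationary for all $Q$ in some subspace $C\subseteq S^2\Lambda$. We therefore define a \emph{variable torus} $\T_C$ by an arbitrary subspace $C$. It has $s=3-\dim C$ \emph{degrees of freedom}. The fully variable torus has $C=0$, the fixed torus has $C=S^2\Lambda$, and the torus of \cite{NR} has $\dim C=2$. If $e_1,e_2$ is the standard basis of $\Lambda$, then the rectangular, rhombic and fixed-area tori have $C$ spanned by $e_1e_2$, $e_1^2-e_2^2$ and $(L^TL)^{-1}$ respectively.

The \emph{rigidity matrix} has a row $px_e^2=p(x_e)\otimes x_e$ for each edge, and a row $pQ$ for each $Q$ in a basis of $C$. An \emph{infinitesimal motion} is a map $h\in\Hom(U,\RR^2)$ annihilating all rows. It is \emph{trivial} if it is a multiple of $Jp$, where $J$ is rotation by $\pi/2$. So the framework is minimally infinitesimally rigid exactly when the rows are independent and $|E|=2n-2+s$.

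We call $p$ \emph{generic} if its coordinates are algebraically independent over the field generated by the data under consideration. We call $G$ \emph{minimally rigid} on $\T_C$ if its generic frameworks are minimally infinitesimally rigid. Composing $p$ with an invertible linear map of $\RR^2$ does not change the dependencies among the rows. So the same notion results if $L$ is any prescribed invertible matrix and only the vertex positions are generic.

Let $W\neq0$ be a subspace on which $p$ has rank $\min\{2,\dim W\}$. The kernel of $q\mapsto pq$ on $S^2W$ is $S^2(W\cap\ker p)$. Hence
\begin{equation}\label{eq:dim}
\dim pS^2W=2\dim W-1,
\end{equation}
and $h$ annihilates $pS^2W$ if and only if it agrees on $W$ with a multiple of $Jp$.

\section{Counting Conditions for Rigidity}\label{sec:counts}

In this section $(x_e)_{e\in E}$ may be any finite family of non-zero vectors, which we still call edges, in a finite-dimensional real vector space $U$. Let $i(W)$ be the number of edges in the subspace $W$, and put
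\[\delta(W)=2\dim W-1-i(W).\]
Note that $\delta(0)=-1$. The family is \emph{sparse} if $\delta(W)\ge0$ for all $W\ne0$. In that case $W$ is \emph{tight} if $\delta(W)=0$. A tight subspace is spanned by its edges, since their span would otherwise violate sparsity.

A \emph{flex} is a map $h$ annihilating all the edge rows $px_e^2$, and the \emph{row space} is the span of these rows. If $p(x_e)\ne0$, then a flex has $h(x_e)=\theta_e(h)Jp(x_e)$ for a scalar $\theta_e(h)$.

\subsection{The Fully Variable Torus}

The results of this subsection are known \cite{Lovasz,LY,Bernstein,MT}. We include a proof because we need its ingredients. The first is a standard device in the study of generic stresses, compare \cite{Connelly,GHT}.

\begin{lem}\label{lem:stress}
Let $q\in S^2U$. Suppose that, for all $p$ in an open set, the edge rows are independent and $pq=\sum_e\omega_e(p)\,px_e^2$. Put $\Omega=\sum_e\omega_e(p)x_e^2-q$. Then for every $h\in\Hom(U,\RR^2)$,
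\begin{equation}\label{eq:deriv}
h\Omega=-\sum_e(D_h\omega_e)\,px_e^2,
\end{equation}
where $D_h$ is the derivative in the direction $h$. If $h$ is a flex then $h\Omega=0$.
\end{lem}

\begin{proof}
Differentiating $p\Omega=0$ gives (\ref{eq:deriv}). So $k\Omega$ is in the row space for every $k$, and a flex $h$ has $(h\Omega,k)=(k\Omega,h)=0$ for every $k$.
\end{proof}

\begin{thm}\label{thm:count}
Let $p$ be generic. Call $e,f$ equivalent if $\theta_e(h)=\theta_f(h)$ for every flex $h$, and let $W_1,\dots,W_t$ be the spans of the equivalence classes.
\begin{enumerate}[(1)]
\item The edge rows are independent if and only if the family is sparse.
\item The row space is the direct sum $\bigoplus_i pS^2W_i$.
\item If the family is sparse, then the $W_i$ are its maximal tight subspaces.
\end{enumerate}
\end{thm}

\begin{proof}
Let $F+f$ index a minimal dependent set of rows. Apply Lemma \ref{lem:stress} to $F$ and $q=x_f^2$. For a flex $h$ of $F$, the equation $h\Omega=0$ gives $\sum_{e\in F}\omega_e\theta_e\,px_e^2=\theta_f\,px_f^2$. All $\omega_e$ are non-zero, so $\theta_e=\theta_f$ for all $e\in F$. Thus every flex of $F$ agrees with a multiple of $Jp$ on the span $W$ of $F+f$, and $|F+f|=2\dim W$ by (\ref{eq:dim}). This proves that sparsity is sufficient in (1). Necessity is immediate from (\ref{eq:dim}).

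Every flex annihilates $pS^2W_i$. So we may add sums of pairs of edges of the $i$th class, without changing the flexes, until the rows of that class span $pS^2W_i$. We have just seen that each minimal dependent set lies in one class, and (2) follows.

In the sparse case, (1) and (2) show that each $W_i$ is tight. Conversely the rows of a tight subspace $W$ span $pS^2W$, so its edges are all equivalent. This gives (3).
\end{proof}

A gain graph is \emph{tight} if it is sparse and $|E|=2n+1$. An edge set $F$ with $c$ connected components, whose cycle gains have rank $k$, spans a space of dimension $|V(F)|-c+k$. So tight graphs are the colored-Laman graphs of \cite{MT}.

\begin{cor}[Malestein and Theran \cite{MT}]\label{cor:MT}
A gain graph is minimally rigid on the fully variable torus if and only if it is tight.
\end{cor}

In a sparse family, a vector $x\ne0$ is \emph{linked} if it lies in a tight subspace. Equivalently, adding $x$ as an edge destroys sparsity. By Theorem \ref{thm:count} this holds exactly when $px^2$ is in the row space for generic $p$.

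\subsection{A Single Lattice Constraint}

We now determine all quadratic quantities that are preserved by the flexes. A related result of Lubbes, Makhul, Schicho and Warren \cite{LMSW} describes the irreducible components of the configuration space of a finite framework in terms of its maximal rigid subgraphs. Our proof is independent of theirs.

\begin{thm}\label{thm:quad}
Let $W_1,\dots,W_t$ be the maximal tight subspaces of a sparse family, and let $q\in S^2U$. Then $pq$ is in the row space for generic $p$ if and only if $q\in\sum_iS^2W_i$.
\end{thm}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:count}. For necessity, let $\mathcal O$ be a non-empty Zariski open set of maps $p$ for which the rows are independent, each $p|_{W_i}$ has maximal rank, and the equivalence classes are the generic ones. On $\mathcal O$ the row space is $\bigoplus_ipS^2W_i$, and Lemma \ref{lem:stress} applies. Fix $p_0\in\mathcal O$, put $\Omega=\Omega(p_0)$, and let $I$ be the smallest subspace with $\Omega\in S^2I$. Then $p\Omega=0$ if and only if $p$ vanishes on $I$. So $\Omega(p)=\Omega$ for every $p\in\mathcal O$ vanishing on $I$. Choose such a $p$ which is generic as a map on $U/I$.

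\emph{Step 1: $I$ is the direct sum of the spaces $Y_i=W_i\cap I$.} By Lemma \ref{lem:stress} every flex vanishes on $I$. So the family and its image in $U/I$ have the same flexes, and hence the same equivalence classes. Computing the dimension of the space of flexes in both ways, using Theorem \ref{thm:count}(2), gives
\[2\dim U-\sum_i(2\dim W_i-1)=2\dim (U/I)-\sum_i\bigl(2\dim (W_i/Y_i)-1\bigr).\]
That is, $\dim I=\sum_i\dim Y_i$. If $Y_i\neq0$ then $\dim W_i\ge2$ and $p(W_i)=\RR^2$. For $y\in Y_i$ and $w\in W_i$ we have $p(2wy)=p(w)\otimes y$. Therefore
\begin{equation}\label{eq:Y}
\RR^2\otimes Y_i\subseteq pS^2W_i .
\end{equation}
It follows that the $Y_i$ are independent, which completes Step 1.

Write $\Omega=\sum_{i,j}\Omega_{ij}$ with $\Omega_{ij}\in Y_i\otimes Y_j$. Since $q=\sum_e\omega_ex_e^2-\Omega$, the next step finishes the proof.

\emph{Step 2: $\Omega_{ij}=0$ for $i\ne j$.} The map $\ell(p)=(|p(x_e)|^2)_{e\in E}$ is a submersion on $\mathcal O$, and the kernel of its derivative consists of the flexes. By Lemma \ref{lem:stress}, $D_h\omega=0$ for every flex $h$. Hence $\omega=\phi\circ\ell$ near $p$ for some smooth $\phi$. Along a fibre of $\ell$ each $p|_{W_k}$ only rotates, and some flex turns $W_i$ and $W_j$ at different rates. So there is $p'$ near $p$, with $\ell(p')=\ell(p)$, such that $p'=R_kp$ on each $W_k$ for rotations $R_k$ with $R_i=\mathrm{id}\neq R_j$. We have $\Omega(p')=\Omega$, and (\ref{eq:Y}) also holds for $p'$.

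Take any $h_0\in\Hom(W_i,\RR^2)$. Define $\lambda\in\RR^E$ by $\lambda_e=2p(x_e)\cdot h_0(x_e)$ if $x_e\in W_i$, and $\lambda_e=0$ otherwise. Choose $h,h'$ with $D_h\ell(p)=D_{h'}\ell(p')=\lambda$. On $W_i$ the map $h-h_0$ is a multiple of $Jp$, and on every other $W_k$ the map $h$ is a multiple of $Jp$. So $h=h_0$ on $Y_i$ and $h=0$ on the other $Y_k$. The same is true of $h'$. With $\eta=D_\lambda\phi(\ell(p))$, equation (\ref{eq:deriv}) at $p$ and at $p'$ now reads
\[\sum_kh_0\Omega_{ik}=-\sum_e\eta_e\,px_e^2=-\sum_e\eta_e\,p'x_e^2 .\]
Take $j$th components in $\bigoplus_k pS^2W_k$ and in $\bigoplus_k p'S^2W_k$, using (\ref{eq:Y}). We find
\[h_0\Omega_{ij}=-\sum_{x_e\in W_j}\eta_e\,px_e^2\quad\text{and}\quad h_0\Omega_{ij}=-\sum_{x_e\in W_j}\eta_e\,R_jpx_e^2 .\]
So $h_0\Omega_{ij}$ is fixed by $R_j\otimes\mathrm{id}$, and is therefore zero. As $h_0$ was arbitrary, $\Omega_{ij}=0$.
\end{proof}

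\begin{cor}\label{cor:one}
Let $C$ be spanned by $Q\neq0$. A gain graph is minimally rigid on $\T_C$ if and only if it is sparse, $|E|=2n$, and $Q\notin\sum_iS^2W_i$, where the $W_i$ are its maximal tight subspaces.
\end{cor}

For example, join two vertices by four edges with gains $0,e_1,e_2,e_1+e_2$. This graph is sparse, and its only tight subspaces are the four lines spanned by its edges. It is rigid on a generic fixed-area torus \cite{MT2}. It is not rigid on the rectangular torus, because
\[x^2-(x+e_1)^2-(x+e_2)^2+(x+e_1+e_2)^2=2e_1e_2 .\]

\section{H1, H2, H3 Preserve Rigidity}\label{sec:ops}

In the following operations $v$ is a new vertex, and $a,b,c,d$ are \emph{distinct} points over the old vertices. Several of them may lie over the same vertex.
\begin{enumerate}
\item[(H0)] Move a loop to another vertex, keeping its gain.
\item[(H1)] Add $v$ and the edges $va,vb$.
\item[(H2)] Delete an edge $ab$, and add $v$ and the edges $va,vb,vc$.
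\item[(H3)] Delete two different edges $ab$ and $cd$, and add $v$ and the edges $va,vb,vc,vd$.
\end{enumerate}
The deleted edges may be loops. In terms of gains, each deleted edge is replaced by a path through $v$ with the same net gain. The proof below adapts the classical special position arguments of \cite{TW}.

\begin{prop}\label{prop:ops}
The operations H0--H3 preserve minimal rigidity on every variable torus.
\end{prop}

\begin{proof}
H0 does not change the rigidity matrix. For the others, take a generic framework $p$ on the old graph. It is enough to place $v$ so that two of its edges are not parallel and the span of the new rows contains the rows of the deleted edges. The rank then rises by two, as does the number of rows. We use two observations.
\begin{enumerate}[(i)]
\item Suppose $v$ is placed on the line through $p(a)$ and $p(b)$, away from these two points. The rows of $va$ and $vb$ are non-zero multiples of $p(b-a)\otimes(a-v)$ and $p(b-a)\otimes(b-v)$. So their span contains the row of $ab$.
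\item Suppose three distinct points $a,b,c$ are collinear in $\RR^V\oplus\Lambda$. Then $a-v$, $b-v$, $c-v$ are pairwise independent vectors in a plane $W$, so their squares span $S^2W$. Wherever $v$ is placed, the span of their rows contains the rows of $ab$, $ac$ and $bc$.
\end{enumerate}
H1 is now clear. For H2 use (ii) if $a,b,c$ are collinear, and (i) otherwise.

For H3, the vectors $b-a$ and $d-c$ are independent because the old rows are. If no three of the four points are collinear, place $v$ where the lines $p(a)p(b)$ and $p(c)p(d)$ meet, and use (i) twice. Otherwise we may assume that $a,c,d$ are collinear. Then $b$ is not on their line, and we use (i) for $ab$ and (ii) for $cd$.
\end{proof}

\section{Tight Gain Graphs}\label{sec:tight}

\subsection{Tight Subspaces}

We call a tight line a \emph{single edge}, and regard any tight subspace as the subgraph formed by its edges.

\begin{lem}\label{lem:basic}
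Let $G$ be a sparse gain graph.
\begin{enumerate}[(1)]
\item $\delta(W+W')+\delta(W\cap W')\le\delta(W)+\delta(W')$, with equality if and only if every edge in $W+W'$ lies in $W$ or $W'$. In particular, two tight subspaces with non-zero intersection have tight sum and intersection.
\item If $W\ne0$ and $\delta(W)\le1$, then $W$ is spanned by its edges or is a line containing no edge.
\item If the sum of three tight subspaces is not direct, then two of them lie in a common tight subspace.
\item Let $T$ be tight. If $T$ has exactly one edge at $u$, then $T$ is a single edge. If it has exactly two, then $T\cap U^u$ is tight.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is a direct count. In (2), if the edges of $W$ span a subspace $W_0$ of codimension $k\ge1$, then $\delta(W_0)=\delta(W)-2k$. This forces $W_0=0$ and $k=1$. In (3) we may assume by (1) that the subspaces $T_i$ meet pairwise in $0$. Their sum then contains $2\sum\dim T_i-3$ edges and has dimension at most $\sum\dim T_i-1$, so it is tight. For (4), if $T$ has $j\ge1$ edges at $u$ then $\delta(T\cap U^u)=j-2$.
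\end{proof}

By (1), every linked vector $x$ lies in a smallest tight subspace, which we denote by $T(x)$.

\begin{lem}\label{lem:ring}
Let $\gamma\in\Lambda$ be linked and let $T=T(\gamma)$. No vertex has degree one or two in $T$. If $T\cap\Lambda$ is a line, then $T$ is a single loop or a connected loopless graph.
\end{lem}

\begin{proof}
The first statement follows from Lemma \ref{lem:basic}(4) and minimality. Let $T\cap\Lambda=\spn\gamma$. If $T$ contains a loop, then it is that loop. Otherwise let its components have $n_1,\dots,n_k$ vertices. Then $\dim T=\sum(n_i-1)+1$, so $T$ has $\sum(2n_i-2)+1$ edges. Some component therefore has at least $2n_i-1$ edges. Its span has dimension at most $n_i$, so it has dimension exactly $n_i$, is tight and contains $\gamma$. By minimality it is $T$.
\end{proof}

\subsection{Vertices of Degree Four}

Let $v$ be a vertex of degree four in a tight graph $G$. Its four neighbours are distinct points, and they can be split into two pairs in three ways. We call $v$ \emph{admissible} if $G-v+ab+cd$ is tight for one of these \emph{pairings} $\{ab,cd\}$. A pair $ab$ of neighbours is a \emph{linked pair of} $v$ if $b-a$ is linked in $G-v$.

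\begin{lem}\label{lem:types}
If $v$ is not admissible, then its neighbours can be labelled $a,b,c,d$ so that one of the following holds.
\begin{enumerate}[(I)]
\item The linked pairs are exactly $ab,ac,ad$, and the sum of $T(b-a)$, $T(c-a)$ and $T(d-a)$ is direct.
\item $a+d=b+c$, the four points are not collinear, and the diagonal $ad$ is the only linked pair.
\item There is no linked pair. The vectors $a+b-c-d$, $a+c-b-d$ and $a+d-b-c$ are linked in $G-v$, and the sum of their subspaces $T(\cdot)$ is direct.
\end{enumerate}
\end{lem}

\begin{proof}
All subspaces in this proof lie in $U^v$, except where $v$ is adjoined explicitly. Say that $W$ \emph{covers} a set of neighbours if it contains their differences. If $W$ covers $k\ge2$ neighbours, including $a$, then sparsity of $W+\spn{a-v}$ gives
\begin{equation}\label{eq:cover}
\delta(W)\ge k-2.
\end{equation}
Since every pairing fails, each pairing either contains a linked pair or has a \emph{witness}, meaning a subspace with $\delta=1$ that contains both of its differences.

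Suppose first that two pairings contain linked pairs, say $ab$ and $ac$. By (\ref{eq:cover}) no tight subspace covers three neighbours. So Lemma \ref{lem:basic}(3) shows that $bc$ is not linked. If $ad$ is linked, the same reasoning gives (I). If not, let $W$ be a witness for $\{ad,bc\}$ and put $W'=T(b-a)+T(c-a)$. Then $\delta(W')\le1$, and $W+W'$ covers all four neighbours. So $\delta(W\cap W')\le0$. But $W\cap W'$ contains $c-b$, a contradiction.

We may now assume that $\{ab,cd\}$ and $\{ac,bd\}$ contain no linked pair. Let $W_1$ and $W_2$ be their witnesses, and note that
\[b+c-a-d\in W_1\cap W_2 .\]

Suppose that the third pairing contains a linked pair, say $ad$, and put $T=T(d-a)$. Since $\delta(U^v)=2$, there is a minimal subspace $Z$ that covers all four neighbours and has $\delta(Z)=2$. If $W\cap Z\ne 0$, then $\delta(W\cap Z)\le\delta(W)$ by (\ref{eq:cover}) and Lemma \ref{lem:basic}(1). So $T\subseteq Z$, and we may assume $W_1,W_2\subseteq Z$. For $i=1,2$ the space $W_i+T$ covers all four neighbours, so
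\[2\le\delta(W_i+T)\le1-\delta(W_i\cap T)\le 2 .\]
Hence $Z=W_i\oplus T$, and $W_i$ contains exactly those edges of $Z$ that are not in $T$. So $W_1$ and $W_2$ have the same dimension and the same edges. They are different by (\ref{eq:cover}), so by Lemma \ref{lem:basic}(2) they are two different lines. Thus $a+d=b+c$ and the points are not collinear. The pair $bc$ is not linked, since otherwise $T+T(c-b)$ would cover all four neighbours and have $\delta\le1$. This is (II).

Finally suppose that there is no linked pair, and let $W_3$ be a witness for $\{ad,bc\}$. Any two $W_i$ together cover all four neighbours, so their intersection is tight or zero. The three intersections contain the three vectors in (III), one each. The sum and difference of any two of these vectors are twice the differences of pairs of neighbours. Since no pair is linked, none of the three vectors is zero and no two of them lie in a common tight subspace. Lemma \ref{lem:basic}(3) now gives (III).
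\end{proof}

The linked pairs determine the type of $v$. In types I and III the neighbours are affinely independent, and in no type are three neighbours collinear. In types I and III we call the three tight subspaces the \emph{pieces} of $v$. They have no edge in common and no edge at $v$.

A vertex of type I is a \emph{star}, with \emph{centre} $a$ and \emph{leaves} $b,c,d$. If we work with another point over $v$, then the centre and leaves are translated with it. Let $a$ lie over $u$. A leaf $b$ is a \emph{loop leaf} if it also lies over $u$. Any other leaf $b$ is \emph{short} if $T(b-a)$ is the single edge $ab$, and \emph{long} otherwise. There are at most two loop leaves, since $\dim\Lambda=2$. The piece of a long leaf has at least two edges at $u$, by Lemma \ref{lem:basic}(4). Counting the edges from $v$ to $u$ and the edges of the pieces at $u$, we obtain
\begin{equation}\label{eq:centre}
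\deg u\ \ge\ 4+\text{the number of long leaves}.
\end{equation}

\section{Minimally Rigid $\iff$ H0, H1, H2, H3}\label{sec:reduce}

\begin{thm}\label{thm:reduce}
Let $G$ be minimally rigid on $\T_C$. If $s\le1$ and $n\ge2$, then $G$ is obtained from a minimally rigid graph by H1 or H2. If $s\ge2$ and $n\ge6$, then $G$ is obtained from a minimally rigid graph by H1, H2 or H3, possibly followed by loop moves.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every graph derived from a base graph is minimally rigid by Proposition \ref{prop:ops}. The converse follows from Theorem \ref{thm:reduce} by induction on $n$. The last assertion is Proposition \ref{prop:sharp}.
\end{proof}

The next three subsections prove Theorem \ref{thm:reduce}.

\subsection{Degree at Most Three}

\begin{lem}\label{lem:three}
Let $G$ be minimally rigid on $\T_C$ with $n\ge2$. Every vertex has degree at least two. If $\deg v=2$, then $G-v$ is minimally rigid. If $\deg v=3$, then $G-v+ab$ is minimally rigid for some neighbours $a,b$ of $v$.
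\end{lem}

\begin{proof}
A vertex of degree at most one could move by itself. The statement for degree two follows by counting rows. Let $v$ have neighbours $a,b,c$, and let $N$ be the span of $pC$ and the rows of $G-v$. We need one of the rows of $ab,ac,bc$ to lie outside $N$. If none does, then $pS^2W\subseteq N$, where $W=\spn{b-a,c-a}$. The three rows at $v$ lie in $pS^2(W+\spn{a-v})$, and $pS^2W$ has codimension two in this space by (\ref{eq:dim}). So they are dependent modulo $N$, a contradiction.
\end{proof}

If $s\le1$ then $|E|\le2n-1$, so some vertex meets at most three half-edges, loops included. It has degree at least two and therefore carries no loop. This proves Theorem \ref{thm:reduce} for $s\le1$. For $s\ge 2$ it remains to treat graphs of minimum degree at least four.

\subsection{Three Degrees of Freedom}

By Corollary \ref{cor:MT}, the next proposition settles the case $s=3$.

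\begin{prop}\label{prop:full}
A tight gain graph with $n\ge6$ and minimum degree at least four has an admissible vertex of degree four.
\end{prop}

\begin{proof}
Suppose that $G$ is a counterexample. It is connected, since its edges span $U$. Call a vertex \emph{low} if it has degree four and \emph{high} otherwise, and let $V_+$ be the set of high vertices. Every low vertex has one of the types in Lemma \ref{lem:types}. Since $|E|=2n+1$, there are three possibilities:
\begin{itemize}
\item $G$ has one loop and $V_+=\emptyset$;
\item $G$ is loopless and $V_+$ is one vertex of degree six;
\item $G$ is loopless and $V_+$ is two vertices of degree five.
\end{itemize}

\medskip\noindent\textbf{Claim 1.} \emph{Let $v$ be a star whose centre $a$ lies over a low vertex $u$. Then $v$ has no long leaf, $u$ is a star whose centre lies over $v$, and the edges at $u$ which do not go to $v$ are the edges joining $a$ to the short leaves of $v$.}

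By (\ref{eq:centre}) there is no long leaf, and the count that gave (\ref{eq:centre}) accounts for every edge at $u$. So the neighbours of $a$ are $v$, the short leaves, and a point $v-\gamma$ for each loop leaf $a+\gamma$. The short leaves are joined to $v$ by edges, and each such piece $T(\gamma)$ has no edge at $u$. Hence $v$ forms a linked pair with each of the other three neighbours of $a$. This proves the claim.

We call such $u$ and $v$ \emph{twins}. A pair of twins sends an even number of edges to each other vertex.

\medskip\noindent\textbf{Claim 2.} \emph{Two low vertices $u,v$ joined by more than one edge are twins.}

Suppose first that $v$ is a star. If its centre $a$ lies over $u$, we are done. Otherwise two leaves $b$ and $c=b+\gamma$ lie over $u$, and both of their pieces have an edge at $u$. At most two edges at $u$ avoid $v$, so these pieces are the single edges $ab$ and $ac$. The neighbours of $b$ are then $v,a,v-\gamma,a-\gamma$. They form a parallelogram whose side $va$ is a linked pair, and no type allows this.

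Now suppose that neither vertex is a star. They are not joined by four edges, as $G$ is connected. If they were joined by three, then $v$ would have type III and all three of its pieces would have an edge at $u$, which is too many. So exactly two neighbours of $v$ lie over $u$, and we may label them $a,b$. Let $T$ be $T(d-a)$ if $v$ has type II, and $T(a+b-c-d)$ if $v$ has type III. Then $T$ has an edge at $u$.

If $T$ had two edges at $u$, then by Lemma \ref{lem:basic}(4) the two neighbours of $u$ that are not over $v$ would be a linked pair of $u$. They would then be a diagonal of a parallelogram whose other diagonal has both ends over $v$, which is impossible. So $T$ is a single edge from $u$ to some vertex $w$, and $c,d$ both lie over $w$. By symmetry, the two edges at $u$ that avoid $v$ go to a single vertex, which must be $w$. Thus $u,v,w$ are pairwise joined by two edges.

If $v$ has type II, then $T$ is the edge $ad$. So $v$ and $d$ are adjacent neighbours of $a$, and $u$ has type II as well. All three double edges then have gain difference $\pm(b-a)$. The six edges lie in $\spn{a-v,d-v,b-a}$, contradicting sparsity. The same applies if $u$ has type II.

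So both have type III. The other two pieces $T',T''$ of $v$ contain independent vectors of $\Lambda$. They have no edge at $v$. They have no edge at $u$ either, since only one is available and they are not single edges at $u$. Adding the six edges to $T'\oplus T''\supseteq\Lambda$ raises the dimension by at most two. This gives a subspace with $\delta\le1+4-6<0$, a contradiction.

\medskip\noindent\textbf{Claim 3.} \emph{A vertex $v$ of type II or III is adjacent only to high vertices.}

By Claim 2 we need only consider a low vertex $w$ joined to $v$ by exactly one edge. Then $v$ has type III; let $d$ be its neighbour over $w$. Each of the three pieces has an edge at $w$, so each has exactly one and is a single edge. Each vector in (III) therefore involves only two vertices. This forces $a,b,c$ to lie over one vertex $u$, and the three pieces join $w$ to $u$. So $\deg u=6$ and $\{u,v,w\}$ is a connected component of $G$, contradicting $n\ge6$.

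\medskip\noindent\textbf{Claim 4.} \emph{Every short leaf lies over a high vertex.}

Let $v$ be a star with centre $a$ over $u$, and suppose it has a short leaf $b$ over a low vertex $w$. By Claim 3, $w$ is a star. The neighbours $a$ and $v$ of $b$ are adjacent, so one of them is the centre of $b$. It is not $v$, since then $v$ and $w$ would be twins and the centre of $v$ would lie over $w$. So $b$ has centre $a$ and short leaf $v$. By Claim 2, only one edge joins $v$ to $w$.

Let $c,d$ be the other leaves of $v$, and $y,z$ the other leaves of $b$. The piece $T(c-a)$ contains neither $vb$ nor $ab$, so it has at most two edges at $w$. Since $c-a\in U^w$, Lemma \ref{lem:basic}(4) and minimality show that it has none. In the same way, all four pieces belonging to $c,d,y,z$ lie in $U^v\cap U^w$. If $T(c-a)$ and $T(y-a)$ had non-zero intersection, their sum would be tight. Adding $va,vb,vc,ba,by$ to it would raise the dimension by two and the number of edges by five, which is impossible. So the four pieces meet pairwise in $0$.

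We count the edges at $u$ as for (\ref{eq:centre}). The edges $va$ and $ba$ give two. Each of $c,d,y,z$ gives at least one more, and at least two if it is long. Hence $\deg u=6$, the vertex $u$ is the only high vertex, and $v$ and $w$ have no long leaves.

Every further short leaf of $v$ or $b$ now lies over a low vertex, so the argument can be repeated. We obtain a set $K$ of at least two low vertices. Each has a unique point with centre $a$, and each edge at such a point goes either to a point over $u$ or to another such point. The $|K|$ edges from these points to $a$, together with the edges inside $K$, lie in a space of dimension $|K|$. So there are at most $|K|-1$ edges inside $K$, and at least $2|K|+2$ edges from $K$ to $u$. Thus $|K|=2$ and $K\cup\{u\}$ is a connected component. This contradicts $n\ge6$ and proves the claim.

\medskip
If $V_+$ were empty, then by Claims 1, 3 and 4 every vertex would be a star with three loop leaves. So $V_+\ne\emptyset$ and $G$ is loopless. A pair of twins is a component of $G-V_+$. Any other low vertex is joined to low vertices only through long leaves. By (\ref{eq:centre}) it has at most two such edges, and at most one if $|V_+|=2$. In particular, if $|V_+|=2$ then every component of $G-V_+$ has at most two vertices.

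\medskip\noindent\textbf{Claim 5.} \emph{No star has two loop leaves.}

Suppose that $v$ has two, with pieces $T'$ and $T''$. Each meets $\Lambda$ in a line. By Lemma \ref{lem:ring}, each is a connected graph of minimum degree at least three. Neither contains all the edges of a triple edge between twins, since these span a space containing $\Lambda$. It follows from the preceding paragraph that each contains a high vertex.

The vertex $v$ is adjacent to a high vertex, through its centre or through a short leaf. So $G-v$ has maximum degree at most five, and $T',T''$ are vertex-disjoint. Hence $|V_+|=2$, and each of $T',T''$ contains exactly one high vertex.

If the centre of $v$ lay over a high vertex, that vertex would have degree two in $G-v$ and could lie in neither piece. So $v$ has a twin $v'$, and both are joined to a high vertex $u$, which lies in $T'$, say. The edge $v'u$ is the third piece of $v$. So $T'$ has exactly three edges at $u$, namely all those that avoid $v$ and $v'$.

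Let $w$ be adjacent to $u$ in $T'$, and let $K$ be its component in $G-V_+$. If $T'$ has no edge inside $K$, then it has three edges from $w$ to $u$. As $T'\cap\Lambda$ is a line, $w$ has three collinear neighbours, which is impossible. So $K=\{w,w'\}$ and both vertices lie in $T'$. The subspace $T'\cap U^w\cap U^{w'}$ has codimension two in $T'$ and contains $T'\cap\Lambda$. It is not tight, by minimality, so at least five edges of $T'$ meet $K$. At most two of them lie inside $K$ and at most three go to $u$, so both bounds are attained. By Claim 2, $w$ and $w'$ are twins. But they send exactly three edges to $u$, and this contradiction proves the claim.

\medskip\noindent\textbf{Case (1): $V_+=\{u\}$.} A vertex with a twin has at least two short leaves. A star with centre over $u$ has no short leaf and at most two long leaves, so it has a loop leaf. Together with Claim 3, this shows that every low vertex sends at least two edges to $u$. Hence $n\le4$, a contradiction.

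\medskip\noindent\textbf{Case (2): $V_+=\{u,u'\}$.} A component of $G-V_+$ is a single vertex, a pair joined by one edge, or a pair of twins joined by two edges. These send four, six and four edges to $V_+$ respectively. The total is at most ten, and $n\ge6$. So there are exactly two components $K_1,K_2$, both are pairs, and we may assume that $K_1$ has a double edge.

Suppose that $K_2$ has only one edge. Then $u$ and $u'$ are not adjacent. A star with centre over a high vertex has at most one long leaf and at most one loop leaf. It therefore has a short leaf, and this gives an edge $uu'$. So $K_2$ is also a pair of twins, and $\deg u$ is even, a contradiction.

Thus both $K_i$ are pairs of twins with a double edge, and there is one edge $uu'$. If one $K_i$ sends all four of its edges to $u$, then the other sends all four to $u'$. The twelve edges other than $uu'$ then lie in a space of dimension six, contradicting sparsity. So each $K_i$ sends two edges to each of $u$ and $u'$.

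Let $\gamma_i$ be the gain difference of the double edge in $K_i$, and put $T_i=T(\gamma_i)$. By the proof of Claim 1, $T_i$ has no edge at $K_i$. Since $T_1$ has minimum degree at least three, it contains a high vertex and all three edges there that avoid $K_1$. One of these is $uu'$, so the same holds at the other high vertex. Thus $T_1$ connects four vertices and contains $\gamma_1$, so $\dim T_1\ge4$. It therefore contains all seven edges that avoid $K_1$, and in particular it contains $\gamma_2$. So $T_1\cap T_2$ is tight and contains $\gamma_2$. But the only edge it can contain is $uu'$. This is the final contradiction.
\end{proof}

\subsection{Two Degrees of Freedom}\label{sec:two}

Let $C$ be spanned by $Q\ne0$. We first make Corollary \ref{cor:one} explicit for $4$-regular graphs. A vertex is \emph{flat} if it has neighbours $a,b$ over one vertex and $c,d$ over another, with $b-a$ parallel to $d-c$.

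\begin{lem}\label{lem:regular}
Let $G'$ be a connected sparse gain graph with at least three vertices, each meeting four half-edges. Let $W_i$ be its maximal tight subspaces. If $Q\in\sum_iS^2W_i$, then one of the following holds.
\begin{enumerate}[(a)]
\item $Q\in\sum_iS^2(W_i\cap\Lambda)$.
\item $G'$ is a cycle with every edge doubled, every vertex is flat, and every $W_i$ is a single edge.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Q=\sum_i\Omega_i$ with $\Omega_i\in S^2W_i$. For a vertex $w$, apply the functional ``coefficient of $w$'' to the first tensor factor. This gives $0=\sum_iy_i$, where $y_i\in W_i$, and $y_i=0$ unless $W_i$ has an edge at $w$. If all $y_i$ vanish for all $w$, then (a) holds.

Suppose that some $y_i\neq0$ at $w$. Any three of the $W_i$ form a direct sum by Lemma \ref{lem:basic}(3), so four of the $y_i$ are non-zero. The corresponding $W_i$ each have one edge at $w$, so they are single edges, and their $\Omega_i$ are non-zero. The same conclusion therefore holds at each adjacent vertex, and hence everywhere. At each vertex the four edge vectors satisfy a linear relation with no zero coefficient. So no two vertices are joined by exactly one edge, and $G'$ is a doubled cycle. The relation then says that the vertex is flat.
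\end{proof}

\begin{prop}\label{prop:two}
Let $G$ be minimally rigid on $\T_C$, with $s=2$, $n\ge6$ and minimum degree at least four. Then $G$ is obtained from a minimally rigid graph by H3.
\end{prop}

\begin{proof}
Since $|E|=2n$, the graph $G$ is loopless and $4$-regular. For non-zero $g\in\Lambda$, let $G+g$ be $G$ with an extra loop of gain $g$. It is tight exactly when $g$ is not linked in $G$. Such a $g$ exists: no tight subspace contains $\Lambda$, by Corollary \ref{cor:one}, so at most two directions of $\Lambda$ are linked, by Lemma \ref{lem:basic}(3).

A \emph{$g$-reduction} at $v$ is a graph $G'=G-v+ab+cd$, formed from a pairing at $v$, such that $G'+g$ is tight. By Proposition \ref{prop:full}, there is a $g$-reduction at some vertex whenever $g$ is not linked in $G$. Such a $G'$ has integer gains and satisfies the hypotheses of Lemma \ref{lem:regular}. So it is minimally rigid on $\T_C$ unless (a) or (b) holds. No tight subspace of $G'$ contains $\Lambda$. Hence (a) says that $Q$ is a linear combination of the squares of at most two linked vectors of $\Lambda$.

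If $Q=\pm g^2$, then $g$ is not linked in $G$, and any $g$-reduction is minimally rigid on $\T_C$. So assume that $Q$ has rank two.

\medskip\noindent\textbf{Case (1): some $\gamma\in\Lambda$ is linked in $G$.} Then $\gamma$ is linked in every $g$-reduction $G'$. Otherwise $G'+\gamma$ would be tight, and so would $G+\gamma$, by Proposition \ref{prop:ops}. This excludes (b).

Suppose that $Q\in\spn{\gamma^2,g^2}$ for some $g$. Then $g$ is not linked in $G$, and we take a $g$-reduction $G'$. If (a) held, the row space of $G'$ would contain $pQ$ and $p\gamma^2$, hence $pg^2$, contradicting the tightness of $G'+g$. If there is no such $g$, then (a) fails for every reduction, and we may use any unlinked $g$.

\medskip\noindent\textbf{Case (2): no vector of $\Lambda$ is linked in $G$.} Now $G+g$ is tight for every $g\ne0$. We proceed in three steps.

\emph{Step 1: at any vertex $v$, at most one pairing gives a reduction satisfying (a).} Let $G'=G-v+ab+cd$ be such a reduction. It has independent linked vectors $\gamma_1,\gamma_2\in\Lambda$, and the subspaces $T_i=T(\gamma_i)$ meet in $0$. Neither is tight in $G$, so each contains one of the new edges. Say $ab$ lies in $T_1$ and $cd$ lies in $T_2$. By Lemma \ref{lem:ring} and $4$-regularity, $T_1$ and $T_2$ are connected and vertex-disjoint.

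Suppose that $G-v+ac+bd$ is another such reduction, with corresponding subspaces $T_1'\ni c-a$ and $T_2'\ni d-b$. By vertex-disjointness in both graphs, $a,b,c,d$ lie over four different vertices. The vertex under $a$ has three edges in $G-v$, and each of $T_1,T_1'$ contains at least two of them. So $T_1\cap T_1'\ne0$. Computing in $G$, we have $\delta(T_1)=\delta(T_1')=1$. Hence $T=T_1+T_1'$ has $\delta(T)\le2$.

Let $X$ be the union of the vertex sets of $T_1$ and $T_1'$. If $T\supseteq\Lambda$, then $\dim T=|X|+1$, so $X$ induces at least $2|X|-1$ edges of $G$. It also sends three edges to $v$, which contradicts $4$-regularity. So $T\cap\Lambda=\spn{\gamma_1}$, and $\gamma_1\in T_1\cap T_1'$. This intersection is then not tight in $G$, so $\delta(T)\le1$. But now $T+\spn{a-v}$ is tight in $G$ and contains $\gamma_1$, a contradiction.

\emph{Step 2: if $v$ has a reduction, then it has one that does not satisfy (a).} Let $G'$, $\gamma_i$ and $T_i$ be as in Step 1. The graph $G'$ is not a $\gamma_2$-reduction. So by Step 1 it is enough to show that $v$ is admissible in $G+\gamma_2$.

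Suppose not. The space $T_2$ is tight in $G-v+\gamma_2$, so $cd$ is a linked pair of $v$. Type II would give $a+b=c+d$, which is impossible since $T_1$ and $T_2$ are vertex-disjoint. So $v$ is a star, with centre $c$, say. The piece $T(d-c)$ contains the loop $\gamma_2$, because $cd$ is not linked in $G-v$. The other two pieces are therefore tight in $G-v$. Their sum with $\spn{c-v}$ is tight in $G$ and contains $b-a$. So the row space of $G$ contains the row of $ab$, hence the rows of all edges of $T_1$, and hence $p\gamma_1^2$. Thus $\gamma_1$ is linked in $G$, a contradiction.

\emph{Step 3: some reduction satisfies neither (a) nor (b).} By Step 2 there is a reduction $G'$, at some vertex $v$, which does not satisfy (a). Assume that it satisfies (b). It has at least five vertices, so one of them, $w$, is not adjacent to $v$ in $G$. Then $w$ is flat in $G$. Let $g$ be the gain difference of one of the double edges at $w$. The neighbours of $w$ are affinely dependent, so if $w$ were not admissible in $G+g$ it would have type II. But $g$ would be a side of the parallelogram, and $g$ is linked in $G-w+g$. So $w$ is admissible, and by Step 2 there is a reduction $G''$ at $w$ which does not satisfy (a).

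Suppose that $G''$ satisfies (b) and that $G'$ is not minimally rigid. Then $v$ is flat in $G$, with neighbours $a,b$ over $u$ and $c,d$ over $u'$, where $b-a$ and $d-c$ are non-zero multiples of some $\gamma$. As $G'$ is loopless, we may assume that its new edges are $ac$ and $bd$. By Corollary \ref{cor:one} and (b), $Q$ is a linear combination of the squares of the edges of $G'$. The coefficient of $u\otimes u'$ in $Q$ is zero, so $ac$ and $bd$ occur with opposite coefficients. Their contribution is a multiple of
\[(c-a)^2-(d-b)^2=\bigl((b-a)-(d-c)\bigr)(c+d-a-b),\]
and so is a multiple of $\gamma(c+d-a-b)$. On the other hand,
\[(b-v)^2-(a-v)^2=(b-a)(a+b-2v),\qquad (d-v)^2-(c-v)^2=(d-c)(c+d-2v).\]
So $\gamma(c+d-a-b)$ is in the span of the squares of the edges at $v$. Hence $Q$ is in the span of the squares of the edges of $G$, contradicting the minimal rigidity of $G$. Thus one of $G'$ and $G''$ is minimally rigid.
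\end{proof}

Lemma \ref{lem:three} and Propositions \ref{prop:full} and \ref{prop:two} together prove Theorem \ref{thm:reduce}.

\subsection{Five Vertices Are Needed}

\begin{prop}\label{prop:sharp}
There is a tight gain graph with five vertices that cannot be derived from a smaller tight graph by H0--H3.
\end{prop}

\begin{proof}
Take vertices $u,u',w,v',v$ and the following eleven edges:
\begin{itemize}
\item the edge joining the points $u$ and $u'$;
\item edges from $w$ to $u$, $u+e_1$, $u'-e_1$ and $u'$;
\item edges from $v'$ to $u$ and $u'+e_2$;
\item edges from $v$ to $v'$, $v'+e_1$, $u$ and $u'+e_2$.
\end{itemize}
The first five edges lie in $T=\spn{u'-u,\,w-u,\,e_1}$. No two of them are parallel and no plane contains four of them. So they are sparse and $T$ is tight. The next two edges span lines $T'$ and $T''$, and $U^v=T\oplus T'\oplus T''$. A subspace spanned by edges from $k$ of these three summands has $\delta\ge k-1$, so $G-v$ is sparse. The differences between $v'$ and the other three neighbours of $v$ lie in $T,T',T''$ respectively. Using Lemma \ref{lem:basic}(2), it follows that (\ref{eq:cover}) holds. This is exactly the condition for the edges at $v$ to preserve sparsity, so $G$ is tight.

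The graph is loopless, $u$ and $u'$ have degree five, and the other vertices have degree four. So the last operation could only be H3, at $w$, $v$ or $v'$. At $w$, two of the pairings create the same edge twice, and the third duplicates the edge $uu'$. At each of $v$ and $v'$, two of the pairings duplicate an existing edge, and the third creates a loop of gain $e_1\in T$. None of the resulting graphs is sparse.
\end{proof}

\section{Further Work}\label{sec:further}

\subsection{Base Graphs}

For $s=2$ we do not know whether five is the least possible bound in Theorem \ref{thm:main}. It is at least two: the example following Corollary \ref{cor:one} is minimally rigid when $Q=e_1^2+e_2^2$, but none of its reductions is. For $s=3$, one could ask which further rigidity-preserving operations would allow every tight graph to be built from a single vertex with three loops.

\subsection{Global Periodic Rigidity}

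Generic global rigidity on the fixed torus was characterised combinatorially by Kaszanitzky, Schulze and Tanigawa \cite{KST}. For the fully variable torus, Dewar, Schulze, Tanigawa and Theran \cite{DSTT} showed that global rigidity is a generic property. A natural step towards a combinatorial characterisation would be a version of Proposition \ref{prop:full} for graphs that stay rigid when any one edge is deleted.

\end{document}
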